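\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\KSC}{\mathit{KSC}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

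\title{Twisted Real $K$-theory of compact Lie groups and the Casimir function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact, simple and simply-connected Lie group with an anti-involution. We determine its non-equivariant twisted $KR$-homology at every non-zero level, as a module spectrum over $KO$. These are the D-brane charge groups of orientifolds of the Wess-Zumino-Witten model on $G$. The answer is a tensor product of elementary modules, read off from the first three derivatives at the identity of the Casimir function, written in terms of the fundamental characters. The first derivative gives the known order $c$ of the complex charge group. The second and third matter only when $c\equiv 2 \pmod 4$, and they produce summands built from complex and self-conjugate $K$-theory.
\end{abstract}

\tableofcontents

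\section{Introduction}

Let $G$ be a compact, simple and simply-connected Lie group of rank $n$. Its twisted $K$-theory comes in two forms. The form which is equivariant for conjugation is the Verlinde algebra, by the theorem of Freed, Hopkins and Teleman \cite{FHT}. The non-equivariant form is the group of D-brane charges of the Wess-Zumino-Witten (WZW) model. After work of Hopkins and of Maldacena, Moore and Seiberg on $SU(N)$ \cite{MMS}, it was computed by Douglas \cite{Do} and, under a hypothesis on the Verlinde ideal, by Braun \cite{Br} (see also \cite{BDR}, \cite{MR}, \cite{Ro}). At level $\kappa\neq 0$ it is a sum of $2^{n-1}$ cyclic groups of the same order $c$.

An orientifold of the WZW model involves an anti-involution of $G$ (cf. \cite{BCW}, \cite{Bru}, \cite{GSW}), and its D-brane charges lie in twisted $KR$-theory (cf. \cite{DFM}, \cite{HMSV}). With this motivation Fok \cite{F1} proved a Real version of the Freed-Hopkins-Teleman Theorem. The charge groups themselves are the non-equivariant groups. The untwisted theory is described in \cite{F2}, but at non-zero level they were, to our knowledge, known only for $G=SU(2)$, which is a sphere. The method of \cite{F1} needs the complex theory to be torsion-free, and here it is finite. The methods of \cite{Br} and \cite{Do} use the Pontryagin product, and multiplication on $G$ is not a Real map.

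Our main result, Theorem \ref{main}, computes these groups for every $G$, every anti-involution and every $\kappa\neq0$. Write the quadratic form $\frac12B(\zeta,\zeta)$ on the Lie algebra as a power series $Q$ in the fundamental characters. The twisted $KR$-homology spectrum is determined by the $3$-jet of $\kappa Q$ and by the types (real, quaternionic or complex) of the fundamental representations. If $c\not\equiv2\pmod4$, it is a tensor product of Moore spectra of these three types, which is the natural Real form of the Braun-Douglas formula. If $c\equiv2\pmod4$, this natural formula is false in general. The Hessian of $\kappa Q$ then defines a bilinear form modulo $2$, and the third derivative defines an alternating trilinear form on its radical. Both enter the answer. For instance, $Spin(8)$ with its split Real structure and $\kappa=8$ gives
\[KO/2\otimes\big(\KSC\oplus(\Sigma KO)^{\oplus3}\oplus(\Sigma^2KO)^{\oplus3}\big),\]
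where $\KSC$ is self-conjugate $K$-theory. It comes from the cubic term in the three $8$-dimensional characters.

The proof rests on the modified Pontryagin product of \cite{F1}. Through it, each equivariant Real $K$-homology class of the loop group $\Omega G$ acts on all local systems over $G$. On the twist it acts by a character $f$, evaluated not at the identity but at a point displaced from it by a multiple of $\eta\in\pi_1KO$. Since $\eta^3=0$, two derivatives of $f$ survive, and $f$ is close to a first derivative of $\kappa Q$. The use of $\Omega G$ follows Hopkins and Douglas. Treating $\kappa Q$ as a potential is suggested by \cite{Ge} and \cite{FT}, and treating equivariant homology classes of $\Omega G$ as functions on a group of covectors is suggested by \cite{BFM} and \cite{Te}.

Section \ref{notation} fixes notation. In Section \ref{cycles} we construct Real cycles on $\Omega G$ and relate them to the derivatives of $Q$. In Section \ref{models} these cycles are used to build a Koszul model for the twisted $KR$-homology. Section \ref{result} splits the model into blocks and evaluates the answer for classical groups. The Appendix describes the blocks.

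\section{Notations, definitions and conventions}\label{notation}

Let $\sigma$ be an involutive automorphism of $G$, possibly the identity. We write $G^-$ for $G$ with the involution $a_G(g)=\sigma(g)^{-1}$, and $\Gamma$ for the group of order $2$. Since $G$ is $2$-connected, a Real twist of $G^-$ which is trivial at the identity is determined by its level $\kappa\in H^3(G,\Z)=\Z$. The other Real twist of level $\kappa$ only shifts degrees by $4$ (cf. \cite[Sections 3 and 4]{F1}). We fix $\kappa\neq0$. In the notation of \cite{F1}, $\kappa=k+\mathsf h^\vee$.

A \emph{Real module} is a $KU$-module spectrum with a homotopy coherent semilinear action of $\Gamma$. By Galois descent \cite{Rog}, Real modules are the same as $KO$-modules. Forgetting the action is complexification, and it detects equivalences. Let $\beta$ be the Bott class. We suppress $\beta^4$, so that
\[\pi_*KO=\Z[\eta,\mu]/(2\eta,\eta^3,\eta\mu,\mu^2-4).\]
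The complexifications of $\eta$ and $\mu$ are $0$ and $2\beta^2$. Realification is denoted by $r$. Suspension by the Real vector space $\C$ is trivial, and the Euler class of the sign representation is $\eta$ \cite{At}. We write $M/x$ for the mapping cone of $x$. Then $KO/\eta=KU$, and $\KSC=KO/\eta^2$ is a $KO$-algebra of period $4$. The \emph{norm} of a $KU$-module $M$ is the Real module $\Nm(M)=M\otimes_{KU}\overline M$, where $\Gamma$ exchanges the factors.

We regard the twist as a Real local system $\xi$ of invertible $KU$-modules on $G^-$ (cf. \cite{ABG}). Its homotopy colimit is a $KO$-module $A$ with
\[\pi_*A=KR_*(G^-,\kappa).\]

The operation $V\mapsto\sigma^*\overline V$ permutes the fundamental representations $V_1,\dots,V_n$ through a diagram automorphism $\sigma_+$. A fixed index $j$ is \emph{real} or \emph{quaternionic} according as $V_j$ has a Real or a Quaternionic structure, and we put $d_j=0$ or $4$ accordingly. There are $n_\R$ real indices, $n_\HH$ quaternionic indices and $n_\C$ pairs $\{l,\bar l\}$ of the remaining indices. Let $y_i=V_i-\dim V_i$, so that $R(G)=\Z[y_1,\dots,y_n]$. For fixed $j$ we regard $y_j$ as an element of $KR^G_{d_j}(\pt)$.

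Let $\fL$ be the lattice with basis $\partial_i=\partial/\partial y_i$. Let $E$ be the quotient of $\fL^\Gamma$ by the vectors $u+\bar u$. It is an $\F_2$-vector space with basis the $\partial_j$ for fixed $j$, and $E=E_\R\oplus E_\HH$ according to type.

\begin{definition}
The \emph{Casimir function} is the series $Q\in\Q[[y_1,\dots,y_n]]$ which becomes $\frac12B(\zeta,\zeta)$ under the substitution $y_i=\sum_\lambda(e^{\lambda(\zeta)}-1)$. Here $\lambda$ runs over the weights of $V_i$, and $B$ is the basic inner product, for which short coroots have square length $2$. Let $\ell$ be the least common denominator of the numbers $\partial_iQ(0)$, and put
\[v=\ell\,dQ(0),\qquad c=\frac{|\kappa|}{\gcd(\kappa,\ell)},\qquad W=\kappa Q.\]
\end{definition}

As an element of $K^0(BG;\Q)$, the series $Q$ has Chern character a generator of $H^4(BG,\Z)$. The covector $v$ is $\Gamma$-invariant, so it induces a linear form on $E$.

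\section{Equivariant cycles on the loop group}\label{cycles}

\subsection{The complex case}
Let $G$ act on $\Omega G$ by conjugation, and let $\Gamma$ act by $\gamma(z)\mapsto\sigma(\gamma(\bar z))$. This is the space of based maps from the sphere $\C\cup\infty$ to $BG$. Evaluation and Bott periodicity send $\chi\in R(G)$ to a class $\Omega\chi\in K^0_G(\Omega G)$. The map $\Omega$ is a derivation and has a Real version. In the same way, the generator of $H^4(BG,\Z)$ gives an equivariant Real line bundle $L$, with $\log L=\Omega Q$ in rational Borel $K$-theory.

Let $\fB=K_0(\Omega G)$, with augmentation ideal $\fb$. Let $\Z_\kappa$ be the $\fB$-module $\Z$ defined by pairing with $L^\kappa$.

\begin{theorem}[{Douglas \cite[Theorem 1.1 and its proof]{Do}}]\label{douglas}
The commutative ring $\fB$ is finitely generated. Let $c'$ be the order of $\Z\otimes_\fB\Z_\kappa$. Then $\Tor^\fB_*(\Z,\Z_\kappa)$ and $K_*(G,\kappa)$ are both sums of $2^{n-1}$ copies of $\Z/c'$, and the class of a point has order $c'$.
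\end{theorem}

\begin{lemma}\label{complex}
\begin{enumerate}
\item Pairing with the $\Omega y_i$ identifies $\fb/\fb^2$ with $\fL$, and $\fb^k/\fb^{k+1}\cong\mathrm{Sym}^k\fL$.
\item The covector $v$ is primitive, and $c'=c$.
\item Localize at a prime $p$ dividing $c$. Then $L^\kappa-1\equiv(\kappa/\ell)\sum_iv_i\,\Omega y_i$ modulo $pc$ in $K^0(\Omega G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a prime $p$. The values of $L^\kappa-1$ on generators of $\fB$ are polynomials in $\kappa$ which vanish at $0$. So $p$ divides $c'$ for some non-zero level, and Theorem \ref{douglas} shows that $\Tor^\fB_*(\Z,\F_p)$ has dimension $2^n$. By Hodgkin \cite{Ho}, $K^*(G)$ is an exterior algebra on the transgressions of the $y_i$. The bar spectral sequence converging to $K_*(G;\F_p)$ therefore collapses, and $(\fb/\fb^2)\otimes\F_p$ injects into $K_1(G;\F_p)$ by suspension. Suspensions annihilate products, so $(\fb/\fb^2)\otimes\F_p$ injects into $\fL\otimes\F_p$. Since $\fB\otimes\Q$ is polynomial on $n$ generators, $\fb/\fb^2\cong\fL$. The surjection $\mathrm{Sym}^k\fL\to\fb^k/\fb^{k+1}$ is rationally injective, hence bijective.

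(2) We have $\log L=\sum\partial_iQ(0)\,\Omega y_i$, and $L$ has degree one on the bottom cell of $\Omega G$. So $v$ is primitive. The number $c'$ is the largest integer dividing $L^\kappa-1$. For $a\geq1$, the logarithm and exponential on finite skeleta show that $p^a$ divides $L^\kappa-1$ if and only if it divides $\kappa\log L$ locally at $p$. By (1), this means that $p^a$ divides $\kappa/\ell$ locally at $p$.

(3) Put $\lambda=\sum v_i\Omega y_i=\ell\log L$, so that $L^\kappa=\exp((\kappa/\ell)\lambda)$. For $k\ge2$, the number $(\kappa/\ell)^k/k!$ is divisible by $c$, and by $pc$ if $p$ is odd. If $p=2$, then $\lambda^2\equiv\psi^2\lambda=2\lambda\equiv0\pmod2$.
\end{proof}

\subsection{Real cycles}
From now on everything is localized at a prime $p$ dividing $c$. A \emph{cycle} is a reduced class $x\in K^G_0(\Omega G)$. A \emph{Real cycle} is a reduced class in $KR^G_d(\Omega G)$ with $d=0$ or $4$. In either case put
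\[f_x=\langle L^\kappa,x\rangle,\qquad X_x(\chi)=\langle L^\kappa\cdot\Omega\chi,x\rangle.\]
After complexification, $f_x$ is a polynomial in the $y_i$ and $X_x$ is a vector field. Let $c_x\in\Z_{(p)}$ and $u_x\in\fL_{(p)}$ be their values at $0$. By Lemma \ref{complex},
\begin{equation}\label{value}
c_x\equiv(\kappa/\ell)\,v(u_x)\pmod{pc}.
\end{equation}
If $x$ is Real then $u_x$ is invariant, and for $p=2$ it has a class $[x]\in E$.

\begin{proposition}\label{existence}
There are Real cycles $x_j$ of degree $d_j$, one for each fixed index, and cycles $x_l$, one for each pair, such that the vectors $u_{x_j}$, $u_{x_l}$ and $\bar u_{x_l}$ form a basis of $\fL_{(p)}$. For $p=2$ we may take $[x_j]=\partial_j$.
\end{proposition}

\begin{proof}
Replace $\Omega G$ by the group of polynomial loops. It is stratified by the dominant coweights $\lambda$ \cite[Chapter 8]{PS}. The stratum of $\lambda$ is a complex manifold which retracts onto $G/G_\lambda$, where $G_\lambda$ is the centralizer of $\lambda$. The involution is antiholomorphic, and it acts on the set of strata and on the rings $R(G_\lambda)$ through $\sigma_+$ (cf. \cite[Section 4.2]{F1}).

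By Poincar\'e duality, the equivariant $KR$-homology of $\Omega G$ is built from the equivariant $KR$-theories of the strata. These are sums of copies of $KO$, $\Sigma^4KO$ and $KU$, indexed by irreducible representations \cite[Section 8]{AS}. There are no non-zero maps of degree $-1$ between such modules, so the filtration splits. Hence every invariant element of $K^G_0(\Omega G)$ is the sum of the complexifications of two Real classes, of degrees $0$ and $4$. Steinberg's basis of $R(G_\lambda)$ over $R(G)$ \cite{St} is permuted by $\sigma_+$, and it maps to a basis of $K^0(G/G_\lambda)$. It follows that $K_0^G(\Omega G)\to\fB$ is surjective, and is also surjective on invariants.

Since $L^\kappa\equiv1\pmod p$ non-equivariantly, Lemma \ref{complex}(1) now provides the $x_l$. For odd $p$ it also provides the $x_j$, by averaging and because $\mu$ is invertible.

Let $p=2$, and let $z\in\fb$ represent $\partial_j$. Each $\fb^k/\fb^{k+1}$ is a permutation lattice, so $H^1(\Gamma,\fb^2/\fb^k)=0$. The class $o\in H^1(\Gamma,\fb^2)$ of $\bar z-z$ therefore comes from $H^1(\Gamma,\fb^k)$ for every $k$. The ring $\fB$ is finite over the Noetherian ring $\fB^\Gamma$, and a power of $\fb$ lies in $\fb^\Gamma\fB$. By the Artin-Rees lemma and Krull's intersection theorem, $o$ is killed by $1+b$ for some $b\in\fb^\Gamma$. So $(1+b)z$ is congruent modulo $\fb^2$ to an invariant element. Lift this to a sum of Real cycles of degrees $0$ and $4$. The pairing of Real classes of different degrees is a multiple of $\mu$, hence is even. So the summand of degree $d_j$ has class $\partial_j$ in $E$.
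\end{proof}

\subsection{Derivatives of the Casimir function}
Here $p=2$, so $c$ is even. All derivatives are taken at $0$.

\begin{proposition}\label{jets}
\begin{enumerate}
\item The second and third derivatives of $W$ are $2$-integral, and they are even if $4\mid c$. Modulo $2$ they induce symmetric forms $H$ and $\Theta$ on $E$. Let $E_0$ be the radical of $H$.
\item Let $x$ be a Real cycle and $u,u'\in\fL^\Gamma$. Then $\partial_uf_x\equiv H([x],u)$. If the classes of $u$ and $u'$ lie in $E_0$, then $\partial_u\partial_{u'}f_x\equiv\Theta([x],u,u')$.
\item The subspaces $E_\R$ and $E_\HH$ are orthogonal for $H$. The restriction of $\Theta$ to $E_0$ is alternating, and it vanishes on homogeneous triples with an odd number of quaternionic entries.
\item If $c\equiv2\pmod4$, then $H(u,u)=v(u)$ for all $u\in E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ be any cycle and let $u,u'\in\fL$. Choose a finite union $Z$ of strata, closed and $\Gamma$-invariant, which carries $x$. Then $K^0_G(Z)$ is free over $R(G)$. Extend scalars along
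\[R(G)\to\Z_{(2)}[\epsilon,\epsilon']/(\epsilon^2,\epsilon'^2),\qquad y\mapsto\epsilon u+\epsilon'u'.\]
The nilpotent element $\varphi=L^\kappa-1$ becomes $2b_0+\epsilon b+\epsilon'b'+\epsilon\epsilon'b''$, which has integral divided powers $\varphi^{[k]}$. Therefore
\[L^\kappa\log L^\kappa=\varphi+\sum_{k\geq2}(-1)^k(k-2)!\,\varphi^{[k]}\equiv\varphi+\epsilon\epsilon'bb'\pmod2.\]
As $\log L^\kappa=\Omega W$, pairing with $x$ shows that $X_x(W)$ is integral in this ring, and that
\begin{equation}\label{jet}
X_x(W)\equiv f_x+\epsilon\epsilon'\langle bb',x\rangle\pmod2.
\end{equation}
The vector fields of the cycles in Proposition \ref{existence} form a basis near $0$. This gives the integrality in (1). If $4\mid c$, apply it at level $\kappa/2$. The forms descend to $E$ because $W$ is $\Gamma$-invariant.

Since $dW(0)$ is even, the coefficient of $\epsilon$ in \eqref{jet} reads $\partial_uf_x\equiv\partial_{u_x}\partial_uW$. This holds for all cycles $x$. It proves the first part of (2), and shows that
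\[b\equiv\sum_i(\partial_i\partial_uW)\,\Omega y_i\pmod 2\quad\text{in }K^0(Z).\]
Now let $x$ be Real, and let $u,u'$ be invariant with classes in $E_0$. Only the paired indices contribute to $b$, so $b\equiv b_1+\bar b_1$ for some $b_1$. Since $b'$ is invariant modulo $2$, the number $\langle bb',x\rangle$ is even. The coefficient of $\epsilon\epsilon'$ in $X_x(W)$ is congruent to
\[\Theta([x],u,u')+H(\partial_uX_x,u')+H(\partial_{u'}X_x,u).\]
The last two terms vanish, because $\partial_uX_x$ and $\partial_{u'}X_x$ are invariant vectors. This proves (2).

Statement (3) follows from (2). Indeed $\partial_u^2f_x$ is always even. Moreover, if a monomial in the fixed $y_j$ has degree different from that of $x$, then its coefficient in $f_x$ is even.

For (4), write $\psi^2y_i=y_i^2-2\lambda_i(y)$, and let $J$ be the linear part of $(\lambda_i)$. The eigenvalues of $-2J$ are $2^d$, where $d\geq2$ runs over the degrees of the basic invariants of $G$. So $J$ is nilpotent modulo $2$. Write $dW(0)=2v'$, so that $v'\equiv v$. Restrict the identity $W(\psi^2y)=4W(y)$ to the line $y=tu$. The coefficients of $t$ and $t^2$ give
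\[v'(Ju)=-2v'(u),\qquad \partial_u^2W\equiv v'(u)+\partial_{Ju}^2W\pmod2.\]
Iterating the second relation and using the first, we get $\partial_u^2W\equiv v(u)$.
\end{proof}

By the chain rule, $v$, $H$ and $\Theta|_{E_0}$ may be computed in any $\Gamma$-invariant system of coordinates on $R(G)$ centred at the identity.

\section{Koszul models for $G^-$}\label{models}

\subsection{Cycles as operators}
Let $S^-$ be the circle with a reflection, with fixed points $0$ and $\infty$ and base point $\infty$. Then $G^-$ is the space of based maps $S^-\to BG$, where $\Gamma$ acts on $BG$ through $\sigma$. The twist $\xi$ is transgressed from $\kappa\in H^4(BG,\Z)$. Let $C$ be the $KO$-algebra with $\pi_*C=KR^{-*}(G^-)$. It acts naturally on all Real local systems over $G^-$.

Pulling back $\chi\in KR^G_q(\pt)$ to $S^-\wedge G^-$ gives a class $\delta\chi\in\pi_{q-1}C$. Let $\ev:G^-\to BG$ be evaluation at $0$. This map is Real, and it is null-homotopic once the involution is forgotten. Restriction along $\{0,\infty\}\subset S^-$ shows that the ring homomorphism $\chi\mapsto\tilde\chi=\ev^*\chi$ is given by
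\begin{equation}\label{shift}
\tilde\chi=\chi(0)+\eta\,\delta\chi.
\end{equation}
We write $\delta_i=\delta y_i$. For paired indices this is only a complex class.

\begin{lemma}\label{taylor}
Let $p=2$ and let $x$ be a Real cycle. There are integers $a_j$ such that
\[\tilde f_x=f_x(0)+\eta\sum_j(\partial_jf_x)\,\delta_j+\eta^2\Big(\sum_{i<j}(\partial_i\partial_jf_x)\,\delta_i\delta_j+\sum_ja_j\delta_j^2\Big).\]
The sums run over the fixed indices, and terms with even coefficients are omitted.
\end{lemma}

\begin{proof}
By the structure of $KR^G_*(\pt)$ \cite[Appendix]{F1}, $f_x$ is the sum of a realification and a polynomial over $\pi_{4*}KO$ in the fixed $y_j$ and the norms $y_l\bar y_l$. The realification pulls back to a constant, and its derivatives in the fixed directions are even. The norms pull back to $0$, and $y_j$ pulls back to $\eta\delta_j$. Now use $2\eta=\mu\eta=\eta^3=0$.
\end{proof}

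Suppose that $\chi(0)=0$. Let $KO[\varepsilon]$ be the trivial square-zero extension with $\varepsilon$ of degree opposite to that of $\chi$. Let $\xi_\chi$ be the $KO[\varepsilon]$-linear deformation of $\xi$ with class $\delta\chi$.

\begin{lemma}\label{operator}
A Real cycle $x$ defines a natural $KO$-linear endomorphism of all Real local systems on $G^-$. It acts on the constant system by $0$, on $\xi$ by $\tilde f_x$, and on $\xi_\chi$ by $\tilde f_x+\varepsilon\,\ev^*X_x(\chi)$. The same holds for complex cycles and complex local systems.
\end{lemma}

\begin{proof}
Attach a second copy of $S^-$, by its base point, to the point $0$ of the first. Going along half of the first circle, around the second, and back along the other half defines a Real map from $S^-$ to this wedge. Thus a loop based at $g(0)$ can be inserted into $g\in G^-$. This is the modified product of \cite{F1}. Taking loops once more gives a map
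\[\Omega^2_{g(0)}BG\to\Omega_gG^-,\]
which is continuous in $g$ and compatible with $\Gamma$. So for a local system $\mathcal M$, the $KU$-homology of $\Omega^2_{g(0)}BG$ acts on the stalk $\mathcal M_g$. The class $x$ gives a Real section over $BG$ of the local system of these homology spectra. Its pullback by $\ev$ defines the endomorphism.

The three systems in the statement are transgressed from classes $w$ on $BG$, with coefficients in the $\C$-suspension of the spectrum of units of $KU$ or $KU[\varepsilon]$. These classes are $0$, $\kappa$ and $\kappa+\varepsilon\chi$. Stably, the map from $S^-$ to the wedge is the sum of the two inclusions. So an inserted sphere acts on the stalk by the double transgression of $w$. This is $1$, $L^\kappa$ and $L^\kappa(1+\varepsilon\Omega\chi)$ respectively. It remains to pair with $x$.
\end{proof}

\subsection{Construction of the model}
Take any cycles whose vectors form a basis as in Proposition \ref{existence}, and number the Real ones $x_1,\dots,x_k$, where $k=n_\R+n_\HH$. Replace the fixed $y_j$ by $\pi_*KO$-linear combinations so that
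\begin{equation}\label{dual}
X_{x_j}(y_i)(0)=\delta_{ij}\qquad(1\le i,j\le k).
\end{equation}
(For odd $p$ we first subtract realifications from the $x_j$, to remove the paired components of $u_{x_j}$.) A \emph{modification} of $x_j$ is a natural endomorphism of the form
\[x_j'=x_j+\sum_i\eta\gamma_ix_i,\qquad\gamma_i\in\pi_*C.\]
It has the same complexification as $x_j$, and it acts by $0$ on the constant system.

Real local systems on $G^-$ are modules over the $KO$-algebra $\cB$ of chains on the loop space of $G^-$. We have $A=KO\otimes_\cB\xi$ and $\End_\cB(\xi)=C$. Let $KO[t_j]$ be the free associative algebra on a generator of degree $d_j$, and put
\[\cB_j=KO[t_1]\otimes\dots\otimes KO[t_j].\]
A $\cB_j$-module is a $\cB_{j-1}$-module with an endomorphism $t_j$. Its isomorphism class depends only on the homotopy class of $t_j$.

Choose modifications $x'_1,\dots,x_k'$. By induction on $j$, every $\cB$-module becomes a $\cB_j$-module, with $t_j$ acting by $x_j'$. Applied to $\cB$ itself, this gives homomorphisms $\cB_j\to\cB$. The constant system restricts to the trivial module $KO$, on which each $t_j$ acts by $0$. We obtain maps
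\[A_j:=KO\otimes_{\cB_j}\xi\longrightarrow A,\qquad\text{where}\quad A_0=KO,\quad A_j=A_{j-1}/x_j'.\]
Let $\res_j:\pi_*C\to\pi_*\End_{\cB_j}(\xi)$ be restriction.

\begin{proposition}\label{model}
\begin{enumerate}
\item After complexification, $\xi$ restricts to the $\cB_j$-module on which $t_i$ acts by the scalar $c_{x_i}$. The homotopy ring of its endomorphism algebra is exterior on standard generators $\delta_1',\dots,\delta_j'$. For a fixed index $i$, the class $\delta_i$ restricts to $\delta'_i$ if $i\leq j$, and to $0$ if $i>j$.
\item The $KO$-module $\End_{\cB_j}(\xi)$ is free on the square-free monomials in $\delta_1,\dots,\delta_j$. In particular $\res_j$ is onto, and $\eta^2$ kills every class with zero complexification.
\item There is a $p$-local equivalence $A_k\otimes\bigotimes_l\Nm(KU/c_{x_l})\to A$.
\end{enumerate}
\end{proposition}

\begin{proof}
After complexification, Lemma \ref{operator} and \eqref{shift} show that $x_h'$ acts on $\xi_{y_i}$ by the scalar $c_{x_h}+\varepsilon\,u_{x_h}(y_i)$. By induction on $j$, it follows that $\xi$ restricts as stated, and that every $\delta_i$ restricts to $\sum_{h\le j}u_{x_h}(y_i)\,\delta_h'$. With \eqref{dual} this gives (1). Statement (2) follows, because complexification detects equivalences.

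For (3), let $A^\C$ be the complexification of $A$. The same construction with the single cycle $x_l$ gives a map $KU/c_{x_l}\to A^\C$. The product map $G\times G\times G\to G^-$ is Real for the involution
\[(g_1,g_2,g_3)\mapsto(a_G(g_3),a_G(g_2),a_G(g_1)).\]
It is compatible with the twists, since their levels agree. So it induces $\Nm(A^\C)\otimes A\to A$. Using this once for each pair defines the map in (3).

It suffices to show that the complexified map is bijective on homotopy modulo $p$. The source is a tensor product of $n$ two-cell complexes whose attaching maps are divisible by $p$. So both sides have dimension $2^n$, by Theorem \ref{douglas}. The $\delta_i$ are primitive, so they act as derivations of the Pontryagin product. Hence our map intertwines $\delta_i$ with $\sum_hu_h(y_i)\delta_h'$. Here $u_h$ runs over the $n$ basis vectors of Proposition \ref{existence}, and $\delta'_h$ sends the top cell of the $h$-th factor to its bottom cell. The matrix $(u_h(y_i))$ is invertible modulo $p$. A non-zero kernel would therefore contain the bottom cell of the tensor product. But this cell maps to the class of a point, which is non-zero modulo $p$.
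\end{proof}

\section{The twisted $KR$-homology of $G^-$}\label{result}

\subsection{The main theorem}
We use the following $KO$-modules:
\[M_\R(m)=KO/m,\qquad M_\HH(m)=KO/(\tfrac m2\mu),\qquad M_\C(m)=\Nm(KU/m),\]
\[P_\R=KU\oplus\Sigma KO\oplus\Sigma KO,\qquad P_\HH=KU\oplus\Sigma^5KO\oplus\Sigma^5KO.\]
In particular $M_\R(0)=KO\oplus\Sigma KO$, $M_\HH(0)=KO\oplus\Sigma^5KO$ and $M_\C(0)=KO\oplus KO\oplus\Sigma KU$.

Suppose that $c$ is even. Grade the exterior algebra $\Lambda E_0$ modulo $8$, by giving real vectors degree $1$ and quaternionic vectors degree $5$. By Proposition \ref{jets}(3), contraction with $\Theta$ is a differential $\iota$ of degree $-3$ on it. Let $h_q$ and $b_q$ be the dimensions in degree $q$ of the homology and of the image of $\iota$, and put
\[D(\Theta)=\bigoplus_{q\in\Z/8}(\Sigma^qKO)^{\oplus h_q}\oplus(\Sigma^q\KSC)^{\oplus b_q}.\]

\begin{theorem}\label{main}
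Let $G$ be compact, simple and simply-connected, let $\sigma$ be any involutive automorphism, and let $\kappa\neq0$. Let $A$ be the $KO$-module with $\pi_*A=KR_*(G^-,\kappa)$.
\begin{enumerate}
\item The odd torsion of $KR_q(G^-,\kappa)$ is a sum of $a_q$ cyclic groups of order the odd part of $c$. Here $a_q$ has period $4$, and
\[\sum_{q=0}^3a_qt^q\equiv(1+t)^{n-n_\C-1}(1+t^3)^{n_\C}\pmod{t^4-1}.\]
If $c$ is odd, this is the whole group.
\item Let $c$ be even, with $2$-primary part $m$. Then
\[A_{(2)}\simeq A_\R\otimes A_\HH\otimes A_\C\otimes D.\]
Here $A_\C=M_\C(0)^{\otimes n_\C}$ if $v|_E\ne0$, and $A_\C=M_\C(m)\otimes M_\C(0)^{\otimes(n_\C-1)}$ if $v|_E=0$. For $\KK=\R$ or $\HH$, the other factors are as follows.
\begin{enumerate}
\item If $m\geq4$, then $D=KO$ and
\[A_\KK=\begin{cases}M_\KK(m)\otimes M_\KK(0)^{\otimes(n_\KK-1)}&\text{if }v|_{E_\KK}\neq0,\\ M_\KK(0)^{\otimes n_\KK}&\text{if }v|_{E_\KK}=0.\end{cases}\]
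\item If $m=2$, let $\rho_\KK$ be the rank of $H$ on $E_\KK$. Then $D=D(\Theta)$ and
\[A_\KK=\begin{cases}M_\KK(2)^{\otimes\rho_\KK}&\text{if }v|_{E_\KK}\neq0,\\ P_\KK^{\otimes\rho_\KK/2}&\text{if }v|_{E_\KK}=0.\end{cases}\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
If $p\nmid c$, then $A_{(p)}$ has zero complexification, so it vanishes. Let $p\mid c$.

\emph{Step 1: odd primes.} Here $\eta=0$, so $x_j$ acts on $\xi$ by a scalar. By Proposition \ref{model},
\[A\simeq\bigotimes_jKO/c_{x_j}\otimes\bigotimes_lM_\C(c_{x_l}).\]
By \eqref{value}, all the $c_x$ are multiples of $c$, and one of them is a unit multiple. Choose a Real cycle with this property if there is one, and otherwise choose an $x_l$. Subtract multiples of it, or of its realification, from the other cycles so that their values become $0$. This preserves the basis property. With $2$ inverted, $KO$ has period $4$ and $M_\C(a)\simeq KO/a\otimes(KO\oplus\Sigma^3KO)$ for every $a$. This gives (1).

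\emph{Step 2: choice of cycles at $p=2$.} If $m\geq4$, choose bases of $E_\R$ and $E_\HH$, each containing at most one vector with $v=1$.

If $m=2$, list first a homogeneous basis of $E_0$. Then list bases of complements of $E_0$ in $E_\R$ and $E_\HH$. By Proposition \ref{jets}(4), such a basis can be taken orthonormal if $v|_{E_\KK}\neq0$, and symplectic otherwise. List each symplectic pair consecutively. Call the indices outside $E_0$ \emph{nondegenerate}. For such an index $j$, let $j^*$ be the unique index with $H(x_j,x_{j^*})=1$.

In both cases, realize the basis by linear combinations of the Real cycles of Proposition \ref{existence}. By \eqref{value}, those with $v=1$ can be rescaled so that $c_x=m$. Those with $v=0$ have $2m\mid c_x$. We make $c_x=0$ by subtracting a multiple of $2x'$ or $\mu x'$, for a Real cycle $x'$ with $v=1$. If $v|_E=0$, we use instead $r(x_l)$ or $r(\beta^2x_l)$, where $v(u_{x_l})$ is odd. These changes do not alter $[x]$. Finally, subtract complex multiples as in Step 1, so that all $c_{x_l}$ vanish if $v|_E\neq0$, and one is $m$ and the others vanish if $v|_E=0$. The norms in Proposition \ref{model}(3) then give $A_\C$. It remains to identify $A_k$.

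\emph{Step 3: the case $m\geq4$.} Take $x_j'=x_j$. By Proposition \ref{jets} and Lemma \ref{taylor}, $\tilde f_{x_j}=f_{x_j}(0)+\eta^2\sum a_i\delta_i^2$. By Proposition \ref{model}, this restricts to the scalar $f_{x_j}(0)$. So $A_j\simeq A_{j-1}\otimes KO/f_{x_j}(0)$, which proves (2a).

\emph{Step 4: the case $m=2$.} Write $f_j=f_{x_j}$. For nondegenerate $i$, Proposition \ref{jets}(2) gives $X_{x_h}(f_{i^*})(0)\equiv\delta_{ih}$ modulo $(2,\mu)$. Subtracting multiples of the $2y_h$ and $\mu y_h$ from $f_{i^*}-f_{i^*}(0)$, we obtain a class $\chi_i$ with
\begin{equation}\label{linear}
X_{x_h}(\chi_i)(0)=\delta_{ih},\qquad \tilde f_{i^*}=f_{i^*}(0)+\eta\,\delta\chi_i .
\end{equation}
We choose the modifications $x_j'$ inductively, so that
\begin{equation}\label{vanish}
\res_j(\delta\chi_i)=0\quad\text{for all nondegenerate }i>j.
\end{equation}

Assume \eqref{vanish} for $j-1$. Let $I$ be the set of nondegenerate $i$ with $i\geq j$ and $i^*\geq j$. It contains every nondegenerate $i>j$. For $i\in I$, the deformation $\xi_{\chi_i}$ is trivial over $\cB_{j-1}$, and we fix a trivialization. A natural endomorphism $x$ then acts on it by an element of the form $x_\xi+\varepsilon\,o_i(x)$, with $x_\xi$ and $o_i(x)$ in $\pi_*\End_{\cB_{j-1}}(\xi)$. By Lemma \ref{operator}, \eqref{shift} and \eqref{linear}, we have $o_i(x_h)\equiv\delta_{ih}$ modulo $\eta$. Also $\eta\tilde f_h$ is a multiple of $\eta^2$. Hence, for $\gamma\in\pi_*C$,
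\[o_i(\eta\gamma x_h)\equiv\eta\res_{j-1}(\gamma)\,\delta_{ih}\pmod{\eta^2},\qquad o_i(\eta^2\gamma x_h)=\eta^2\res_{j-1}(\gamma)\,\delta_{ih}.\]
The map $\res_{j-1}$ is onto. So two successive corrections produce $x_j'=x_j+\sum_{h\in I}\eta\gamma_hx_h$ with
\[o_i(x_j')=\delta_{ij}\quad\text{for all }i\in I.\]
For $i>j$ this says that $\xi_{\chi_i}$ is still trivial over $\cB_j$, which is \eqref{vanish}. The correction acts on $\xi$ by $\sum_{h\in I}\eta^2\gamma_h\,\delta\chi_{h^*}$. This restricts to $0$ over $\cB_{j-1}$, because $h^*\in I$. Therefore $t_j$ acts on $\xi$ by $\res_{j-1}(\tilde f_j)$. There are three cases.

(i) Let $[x_j]\in E_0$. By Proposition \ref{jets}(2), Lemma \ref{taylor} and Proposition \ref{model}, $t_j$ acts by
\[\eta^2\sum_{a<b<j}\Theta(x_a,x_b,x_j)\,\delta_a\delta_b.\]
By Lemma \ref{cubic}, these indices together contribute $D(\Theta)$.

(ii) Let $j^*=j$. By \eqref{linear} and \eqref{vanish}, $t_j$ acts by the scalar $2$ or $\mu$. So $A_j\simeq A_{j-1}\otimes M_\KK(2)$.

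(iii) Let $j^*=j+1$. By \eqref{linear} and \eqref{vanish}, $t_j$ acts by $0$. So over $\cB_j$ the module $\xi$ is the external product of its restriction to $\cB_{j-1}$ and the trivial $KO[t_j]$-module. Since $o_j(x_j')=1$, the class $\res_j(\delta\chi_j)$ is the standard generator $\delta'$ for the second factor. By \eqref{linear}, $t_{j+1}$ acts by $1\otimes\eta\delta'$. Thus $A_{j+1}$ is the tensor product of $A_{j-1}$ with the cone of the self-map of $M_\KK(0)$ which sends the top cell to the bottom cell by $\eta$. This cone is $P_\KK$.

These three cases prove (2b).
\end{proof}

\subsection{Examples}

\begin{example}
Let $G=SU(N)$ and put $z=1+t$. The characteristic polynomial of a group element is $t^N+g$, where $g=\sum_{i=1}^{N-1}(-1)^iy_iz^{N-i}$. Summing $\frac12\log^2z$ over its roots gives
\[Q=-\mathrm{Res}_{t=0}\ \frac{\log z}{z}\,\log\Big(1+\frac{g}{t^N}\Big)dt .\]
Hence $\partial_iQ(0)^{-1}=(N-1)\binom{N-2}{i-1}$ and $\ell=\mathrm{lcm}(1,\dots,N-1)$. If $\sigma$ is inner, the only possible fixed index is $N/2$, and $v|_E\neq0$ exactly when $N$ is a power of $2$. For the other values of $N$ and even $c$, the factor $M_\C(m)$ occurs.

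Now let $\sigma$ be complex conjugation, so that all indices are real. Let $2^a$ be the least power of $2$ with $2^a\geq N$. Then $m=2$ exactly when $\kappa$ is an odd multiple of $2^a$. In that case $\kappa\log z\equiv t^{2^a}$ modulo $(2,t^{2N})$. So $H(g,g')$ is the coefficient of $t^{2N-1-2^a}$ in $gg'/z$. Its rank is $\rho=\min(N-1,2N-2^a)$, and its radical consists of the multiples of $t^{2N-2^a}$. The third derivative involves $2\kappa\log z$, which is divisible by $t^{2^{a+1}}$ modulo $(2,t^{3N})$. So $\Theta$ vanishes on the radical, and
\begin{equation}\label{split}
A_{(2)}\simeq(KO/2)^{\otimes\rho}\otimes(KO\oplus\Sigma KO)^{\otimes(n-\rho)}.
\end{equation}
For $SU(3)$ and $\kappa=4$ this is $KO/2\otimes KO/2$, so that $KR_1\cong\Z/4$. The pattern of Theorem \ref{main}(2a) would have given $\Z/2\oplus\Z/2$.
\end{example}

\begin{example}
Let $G$ be $Sp(n)$, $Spin(2n+1)$ with $n\ge 2$, or $Spin(2n)$ with $n\geq4$. Let $\sigma$ be the Chevalley involution, so that all indices are real. Let $z_i^{\pm1}$ be the eigenvalues in the defining representation, and let $e_j$ be the elementary symmetric functions of the $z_i+z_i^{-1}-2$. Put $w=\kappa$ for $Sp(n)$, and $w=\kappa/2$ for the spin groups. Then
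\[W=w\sum_{j\geq1}b_j\,[t^j]\log\Big(1+\sum_ie_it^i\Big),\qquad b_j=\frac{2}{j\binom{2j}{j}}.\]
The $2$-adic valuation of $b_j$ is minus the binary digit sum of $j-1$.

As coordinates take $e_1,\dots,e_M$, with $M=n$, $n-1$ or $n-2$ respectively, together with the spinor characters. The remaining $e_j$ are eliminated by
\[S^2=\sum_{j=0}^n4^{n-j}e_j\qquad\text{or}\qquad S_+S_-=\sum_{j=0}^{n-1}4^{n-1-j}e_j,\quad(S_+-S_-)^2=e_n.\]
Let $2^a$ be the least power of $2$ greater than $M$. Then $m=2$ exactly when $w$ is an odd multiple of $2^a$. In that case $wb_j$ is even for $j<2^a$ and odd for $j=2^a$. On $e_1,\dots,e_M$ the form $H$ has matrix $(wb_{i+j})$. This matrix has rank $\rho=2M+1-2^a$, and its radical is given by the indices $i<2^a-M$.

For $Sp(n)$ and $Spin(2n+1)$ this is the full rank, and $\Theta$ vanishes on the radical. So \eqref{split} holds.

For $Spin(2n)$, the term $S_+S_-$ in $e_{n-1}$ gives $H(\partial_+,\partial_-)\equiv wb_{n-1}$. If $n=2^a+1$ this is odd, and $A_{(2)}\simeq(KO/2)^{\otimes n}$. Otherwise $\partial_\pm$ lie in the radical, and $\Theta(\partial_+,\partial_-,\partial_i)\equiv wb_{n-1+i}$. On the radical, the only non-zero value of $\Theta$ is the one with $i=2^a-n+1$. Hence
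\[A_{(2)}\simeq(KO/2)^{\otimes\rho}\otimes(KO\oplus\Sigma KO)^{\otimes(2^a-n)}\otimes\big(\KSC\oplus(\Sigma KO)^{\oplus3}\oplus(\Sigma^2KO)^{\oplus3}\big).\]
\end{example}

\begin{remark}
For each exceptional group and each $\sigma$, the invariants $v$, $H$ and $\Theta$ are given by a finite computation with the Taylor series of the fundamental characters. We have not tabulated them.
\end{remark}

\appendix
\section{The elementary modules}

\subsection{Homotopy groups}
Let $m\ge 2$ be a power of $2$. In the table, an entry $a$ stands for $\Z/a$, and $2{\times}2$ stands for $\Z/2\oplus\Z/2$.
\[\begin{array}{c|cccccccc}
&\pi_0&\pi_1&\pi_2&\pi_3&\pi_4&\pi_5&\pi_6&\pi_7\\\hline
M_\R(m)&m&2&2{\times}2&2&m&0&0&0\\
M_\HH(m)&2m&2&2&0&m/2&0&2&2\\
M_\C(m)&2m&2{\times}2&2{\times}2&2m&m&0&0&m
\end{array}\]
The one exception is $\pi_2M_\R(2)=\Z/4$. The groups follow from the long exact sequences of the cones. For $M_\C(m)$, use the filtration with quotients $KO$, $\Sigma KU$ and $KO$. The Bott sequence shows that $\eta$ maps its $\pi_1$ isomorphically onto its $\pi_2$, which settles the extensions.

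\subsection{The cubic block}
The lemma below uses the Bott spectral sequence of a $KO$-module $M$, that is, its Bockstein spectral sequence for $\eta$ (cf. \cite{Bo}). Its second page is $\mathcal H(M)=\widehat H^0(\Gamma,\pi_*(KU\otimes M))$, with a natural differential $d$ of degree $-3$. We have $\mathcal H(KO)=\F_2[\beta^{\pm2}]$ with $d=0$. For $\KSC=KO/\eta^2$, the module $\mathcal H$ is free over $\F_2[\beta^{\pm2}]$ on the two cells, and $d$ sends the top cell to the bottom cell.

\begin{lemma}\label{cubic}
Let $x_1,\dots,x_k$ be a homogeneous basis of $E_0$. Let $\xi$ be a $\cB_k$-module of rank one. Suppose that each $t_j$ acts on the restriction of $\xi$ to $\cB_{j-1}$ by $\eta^2q_j$, where the complexification of $q_j$ is $\sum_{a<b<j}\Theta(x_a,x_b,x_j)\delta_a'\delta_b'$. Then $KO\otimes_{\cB_k}\xi\simeq D(\Theta)$.
\end{lemma}

\begin{proof}
Put $A_j=KO\otimes_{\cB_j}\xi=A_{j-1}/\eta^2q_j$. For a $KO$-module $M$, let $\Phi(M)$ be the quotient of $\pi_*M$ by the elements killed by $\eta^2$. Thus $\Phi(KO)=\F_2[\beta^{\pm4}]$ and $\Phi(\KSC)=0$.

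Suppose that $A_{j-1}$ is a sum of suspensions of $KO$ and $\KSC$. Since $\eta^2$ is zero on $\KSC$, the map $\eta^2q_j$ is $\eta^2$ times a matrix over $\F_2$ between the summands of the first kind. Diagonalizing this matrix shows that $A_j$ is again such a sum. It also shows that there is an exact sequence
\begin{equation}\label{phi}
\cdots\to\Phi(A_{j-1})\xrightarrow{\,q_j\,}\Phi(A_{j-1})\to\Phi(A_j)\to\Phi(A_{j-1})\xrightarrow{\,q_j\,}\cdots,
\end{equation}
where shifts of degree are omitted.

Let $\Lambda_j$ be the exterior algebra on $x_1,\dots,x_j$, with the differential $\iota$ given by the restriction of $\Theta$. We claim that $\mathcal H(A_j)=\Lambda_j[\beta^{\pm2}]$ with $d=\iota$. Here the standard endomorphisms $\delta_a'$ of the trivial module $KO$ act by contraction. Consider the map of cones $A_{j-1}\otimes\KSC\to A_j$, up to suspension, which is the identity on the top copy of $A_{j-1}$ and is $q_j$ on the bottom copy. It commutes with the $\delta_a'$ for $a<j$, because they act on the left factor of $KO\otimes_{\cB_{j-1}}\xi$. It splits $\mathcal H(A_j)$ into two copies of $\mathcal H(A_{j-1})$, and shows that the off-diagonal part of $d$ is $q_j$. On $\mathcal H(A_{j-1})$ the map $q_j$ is contraction with $\Theta(\cdot,\cdot,x_j)$. The claim follows by induction.

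Complexification maps $\Phi(A_j)$ to the homology of $\mathcal H(A_j)$. Compose this map with the projection
\[H(\Lambda_j,\iota)[\beta^{\pm2}]\to H(\Lambda_j,\iota)[\beta^{\pm4}].\]
The composite is compatible with \eqref{phi} and with the long exact sequence of $\Lambda_{j-1}\subset\Lambda_j$. By the five lemma and induction, it is an isomorphism. So $A_k$ has $h_q$ summands $\Sigma^qKO$. The summands $\KSC$, with their degrees modulo $4$, correspond to a basis of the image of $d=\iota$.
\end{proof}

\begin{thebibliography}{HMSV}

\bibitem[ABG]{ABG} M. Ando, A. Blumberg and D. Gepner, \emph{Twists of $K$-theory and $TMF$}, Proc. Sympos. Pure Math. 81 (2010), 27--63.

\bibitem[At]{At} M. F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. 17 (1966), 367--386.

\bibitem[AS]{AS} M. F. Atiyah and G. B. Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geom. 3 (1969), 1--18.

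\bibitem[BCW]{BCW} C. Bachas, N. Couchoud and P. Windey, \emph{Orientifolds of the 3-sphere}, JHEP 12 (2001), 003.

\bibitem[BFM]{BFM} R. Bezrukavnikov, M. Finkelberg and I. Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. 141 (2005), 746--768.

\bibitem[Bo]{Bo} A. K. Bousfield, \emph{A classification of $K$-local spectra}, J. Pure Appl. Algebra 66 (1990), 121--163.

\bibitem[BDR]{BDR} P. Bouwknegt, P. Dawson and D. Ridout, \emph{D-branes on group manifolds and fusion rings}, JHEP 12 (2002), 065.

\bibitem[Br]{Br} V. Braun, \emph{Twisted $K$-theory of Lie groups}, JHEP 03 (2004), 029.

\bibitem[Bru]{Bru} I. Brunner, \emph{On orientifolds of WZW models and their relation to geometry}, JHEP 01 (2002), 007.

\bibitem[DFM]{DFM} J. Distler, D. Freed and G. Moore, \emph{Orientifold pr\'ecis}, Proc. Sympos. Pure Math. 83 (2011), 159--172.

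\bibitem[Do]{Do} C. L. Douglas, \emph{On the twisted $K$-homology of simple Lie groups}, Topology 45 (2006), 955--988.

\bibitem[F1]{F1} C.-K. Fok, \emph{Equivariant twisted Real $K$-theory of compact Lie groups}, J. Geom. Phys. 124 (2018), 325--349.

\bibitem[F2]{F2} C.-K. Fok, \emph{$KR$-theory of compact Lie groups with group anti-involutions}, arXiv:1405.3571.

\bibitem[FHT]{FHT} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and twisted $K$-theory III}, Ann. of Math. 174 (2011), 947--1007.

\bibitem[FT]{FT} D. Freed and C. Teleman, \emph{Dirac families for loop groups as matrix factorizations}, C. R. Math. Acad. Sci. Paris 353 (2015), 415--419.

\bibitem[GSW]{GSW} K. Gaw\c{e}dzki, R. Suszek and K. Waldorf, \emph{WZW orientifolds and finite group cohomology}, Comm. Math. Phys. 284 (2008), 1--49.

\bibitem[Ge]{Ge} D. Gepner, \emph{Fusion rings and geometry}, Comm. Math. Phys. 141 (1991), 381--411.

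\bibitem[HMSV]{HMSV} P. Hekmati, M. Murray, R. Szabo and R. Vozzo, \emph{Real bundle gerbes, orientifolds and twisted $KR$-homology}, arXiv:1608.06466.

\bibitem[Ho]{Ho} L. Hodgkin, \emph{On the $K$-theory of Lie groups}, Topology 6 (1967), 1--36.

\bibitem[MMS]{MMS} J. Maldacena, G. Moore and N. Seiberg, \emph{D-brane instantons and $K$-theory charges}, JHEP 11 (2001), 062.

\bibitem[MR]{MR} V. Mathai and J. Rosenberg, \emph{Group dualities, T-dualities, and twisted $K$-theory}, arXiv:1603.00969.

\bibitem[PS]{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[Rog]{Rog} J. Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. 192 (2008), no. 898.

\bibitem[Ro]{Ro} J. Rosenberg, \emph{A new approach to twisted $K$-theory of compact Lie groups}, arXiv:1708.05541.

\bibitem[St]{St} R. Steinberg, \emph{On a theorem of Pittie}, Topology 14 (1975), 173--177.

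\bibitem[Te]{Te} C. Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the ICM, Seoul 2014, Vol. II, 1309--1332.

\end{thebibliography}

\end{document}
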